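# The Volume of Correlation Matrices Attainable by Gaussian Copulas

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Gaussian copula, or NORTA, method generates random vectors with prescribed margins and correlations, but it cannot attain every correlation matrix. Ghosh and Henderson (2003) found by simulation that it fails for almost all correlation matrices as the dimension $d$ grows, although a small adjustment repairs it. We prove both findings and determine their size. For a common margin with a finite moment of order greater than two, the attainable fraction is $\theta^{d(d-1)/2}\exp\{O(d^{5/3}\log d)\}$. Here $\theta=\max_{0\le\rho<1}(1-\rho)\Lambda'(\rho)$, and $\Lambda$ maps latent correlations to observed ones. The constant $\theta$ is below one for every non-normal margin and undergoes a phase transition as the margin becomes skewed. For uniform margins, the fraction is asymptotic to $(3/\pi)^{d(d-1)/2}e^{d/16-3/32}$. We also find the limiting relative Frobenius distance from a random correlation matrix to the attainable set, which is about 1.3% for uniform margins, and show that one eigendecomposition attains it.

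## 1. Introduction

Correlated discrete and non-normal responses are often described only through their marginal distributions and a correlation matrix. To simulate from such a description, or to embed it in a likelihood, one needs a joint distribution that matches it. The standard construction transforms each coordinate of a normal vector to the required margin. It is known as the Gaussian copula or NORTA method (Li and Hammond, 1975; Cario and Nelson, 1997), and for binary responses it is the method of Emrich and Piedmonte (1991).

The construction fails when the latent correlations needed to produce the target do not form a positive semidefinite matrix. Ghosh and Henderson (2002) showed that this can happen even when a distribution with the target correlations exists. Kurowicka and Cooke (2001) and Ghosh and Henderson (2003) then asked how often it happens, taking uniform margins and a target drawn uniformly from all correlation matrices. The simulations of Ghosh and Henderson (2003) indicate that failure is almost certain before the dimension reaches twenty, and also that a nearby target can usually be attained. To our knowledge, neither the rate of failure nor the size of the best repair has been established.

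The geometry of uniformly distributed correlation matrices is itself well understood (Joe, 2006; Lewandowski et al., 2009). Most recently, Hansen (2026) studied their volume, spectrum and extreme entries, along with the projection of perturbed matrices onto the set of correlation matrices. The attainable set is a nonlinear image of that set, and its volume can be governed by highly atypical latent matrices.

In this article, we resolve both questions, and make three contributions. First, we obtain the exponential rate of the attainable fraction for a general common margin, which may be discrete, together with an upper bound for unequal margins. Linearizing the correlation map at zero gives the wrong rate for sufficiently skewed margins. Second, for a class of symmetric margins containing the uniform distribution, we obtain the fraction up to a factor tending to one. Third, we identify the smallest possible repair error in Frobenius norm and a simple procedure that achieves it.

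The main step is an upper bound on a product of $d(d-1)/2$ dependent and possibly unbounded factors. We condition on a small random set of latent variables, so that the remaining partial correlations are small on average. This adapts the pinning, or correlation rounding, argument of Montanari (2008) and Raghavendra and Tan (2012), which Jain et al. (2019) used to bound free energies. Here it is combined with a Cauchy–Schwarz inequality that reduces the bound to a one-dimensional maximum.

Section 2 defines the model and states the volume results, and Section 3 develops the repair procedure. Section 4 evaluates the formulas for uniform margins, Section 5 treats binary and lognormal responses, and Section 6 concludes. The conditions are listed in the Appendix, and the proofs are in the supplementary material that follows it.

## 2. A Gaussian Copula Model with Prescribed Margins

Let $\mathcal E_d$ be the set of $d\times d$ correlation matrices, regarded as a subset of $\mathbb R^N$ with $N=d(d-1)/2$. Let $F_1,\dots,F_d$ be nondegenerate distributions with finite variances. Write $\Phi$ for the standard normal distribution function and $\xi$ for a standard normal variable. Let $g_i$ be the nondecreasing function $F_i^{-1}\circ\Phi$, centered and scaled so that $Eg_i(\xi)=0$ and $Eg_i(\xi)^2=1$.

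Expand $g_i=\sum_{k\ge1}c_{ik}H_k$ in orthonormal Hermite polynomials. If $(X,Y)$ is standard bivariate normal with correlation $z$, Mehler's formula gives
$$
\Lambda_{ij}(z):=E\{g_i(X)g_j(Y)\}=\sum_{k\ge1}c_{ik}c_{jk}z^k. \tag{2.1}
$$
A latent matrix $Z\in\mathcal E_d$ therefore produces the correlation matrix $\Lambda(Z)$ with entries $\Lambda_{ij}(Z_{ij})$. The attainable set and the attainable fraction are
$$
\mathcal N_d=\{\Lambda(Z):Z\in\mathcal E_d\},\qquad p_d=\frac{\operatorname{vol}(\mathcal N_d)}{\operatorname{vol}(\mathcal E_d)}.
$$
Throughout, $R$ is uniformly distributed on $\mathcal E_d$. Thus $p_d$ is the probability that the method can match the target $R$.

### 2.1 Volume Identity

Put $h_{ij}=\Lambda_{ij}'$ and $h_i=h_{ii}$. These functions are positive on $(-1,1)$ by Lemma S1, which leads to the following identity.

**Proposition 1.** *We have $p_d=E\prod_{i<j}h_{ij}(R_{ij})$.*

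This is the change of variables formula, since the entrywise map is a diffeomorphism on $(-1,1)^N$. Latent matrices with an off-diagonal entry equal to $\pm1$ are mapped into finitely many hyperplanes and contribute no volume.

Two constants attached to each margin determine our results:
$$
a_i=h_i(0)=c_{i1}^2,\qquad \theta_i=\sup_{0\le\rho<1}(1-\rho)h_i(\rho). \tag{2.2}
$$
Since $g_i$ is nondecreasing and nonconstant, $c_{i1}>0$. Moreover, $a_i=1$ exactly when $F_i$ is normal. As $k\rho^{k-1}(1-\rho)\le1/2$ for $k\ge2$, we have
$$
a_i\le\theta_i\le(1+a_i)/2. \tag{2.3}
$$
When the margins are equal, we drop the subscripts.

### 2.2 Asymptotic Theory

The entries of $R$ are typically of order $d^{-1/2}$, which suggests replacing each factor in Proposition 1 by its value at zero. Our main result shows that $a_i$ must in general be replaced by $\theta_i$.

**Theorem 1.** *Under Condition 1 in the Appendix, there is a constant $C$, depending only on the constants in that condition, such that for $d\ge3$,*
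$$
\log p_d\le\frac{d-1}{2}\sum_{i=1}^d\log\theta_i+Cd^{5/3}\log d.
$$
*If Condition 2 also holds, there is a constant $C'$ such that for $d\ge3$,*
$$
\log p_d\ge\frac{d-1}{2}\sum_{i=1}^d\log\theta_i-C'd.
$$

The maximum in (2.2) has a direct interpretation. Giving all latent variables a common factor of variance $\rho$ shrinks each of the $N$ free coordinates by $1-\rho$. It also moves them to a region where the correlation map stretches lengths by $h(\rho)$. Theorem 1 says that no other structure improves on the best such trade-off at the exponential scale. Combining the theorem with (2.3) gives the following result.

**Corollary 1.** *Suppose all margins equal a fixed nondegenerate distribution $F$ with a finite moment of order greater than two. Then $p_d^{1/N}\to\theta$, and $\theta<1$ unless $F$ is normal.*

For symmetric margins that are not too far from normal, the lower-order terms can be found as well. In this case $h$ is even, and we write
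$$
\psi(z)=\log\{h(z)/a\}=\kappa_2z^2+\kappa_4z^4+O(z^6)\quad\text{as }z\to0.
$$

**Theorem 2.** *Under Condition 3 in the Appendix, as $d\to\infty$,*
$$
p_d=\{1+o(1)\}\,a^N\exp\left\{\kappa_2\Big(\frac d2-1\Big)+\frac{\kappa_2^2}{2}+\frac{3\kappa_4}{2}\right\}.
$$
*In particular, for uniform margins,*
$$
p_d=\{1+o(1)\}\,(3/\pi)^{d(d-1)/2}\,e^{d/16-3/32}. \tag{2.4}
$$

With uniform margins, $\mathcal N_d$ is the set of Spearman rank correlation matrices of Gaussian copulas. Equation (2.4) is therefore the asymptotic form of the probability that Ghosh and Henderson (2003) estimated by simulation.

## 3. Repair Procedure

Suppose now that all margins equal a fixed $F$. If the off-diagonal entries of $Z$ are small, then $\Lambda(Z)$ is close to $aZ+(1-a)I$, as in the analysis of kernel matrices by El Karoui (2010). This suggests that the obstruction comes from eigenvalues of the target below $1-a$.

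Let $\mu$ be the Marchenko–Pastur law with density $(2\pi)^{-1}\sqrt{(4-x)/x}$ on $(0,4)$, which has mean and variance one. Define $b\in[0,4)$ and $e(a)\ge0$ by
$$
\int(x-b)_+\,d\mu(x)=a,\qquad e(a)^2=\operatorname{Var}_\mu\{(b-x)_+\}. \tag{3.1}
$$
The first integral decreases continuously and strictly from one to zero on $[0,4]$, so $b$ is well defined.

The procedure has two steps. First, compute $B=(R-bI)_+$, applying the positive part to the eigenvalues. Second, standardize it to obtain
$$
\hat Z=\operatorname{diag}(B)^{-1/2}\,B\,\operatorname{diag}(B)^{-1/2},
$$
and set $\hat Z=I$ if a diagonal entry of $B$ is zero. Spectral truncation followed by rescaling is a familiar device (Rebonato and Jäckel, 2000; see also Higham, 2002). The next result shows that the truncation level in (3.1) is asymptotically optimal over the whole attainable set.

**Theorem 3.** *Suppose all margins equal a fixed nondegenerate distribution with finite variance. Then, in probability as $d\to\infty$,*
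$$
\frac{\min_{C\in\mathcal N_d}\|C-R\|_F}{\|R-I\|_F}\to e(a),
\qquad
\frac{\|\Lambda(\hat Z)-R\|_F}{\|R-I\|_F}\to e(a).
$$
*The unadjusted choice $Z=R$ has limiting relative error $1-a$.*

The repair error depends on the margin only through $a$, whereas the volume depends on $\theta$. The procedure does not require inverting $\Lambda$.

## 4. Numerical Study

For uniform margins, $\Lambda(z)=(6/\pi)\arcsin(z/2)$. Hence $a=3/\pi$ and $\psi(z)=-\tfrac12\log(1-z^2/4)\ge z^2/8+z^4/64$. Proposition 1, Jensen's inequality and the moments in Section S1 give, in every dimension,
$$
p_d\ge(3/\pi)^N\exp\left\{\frac{N}{8(d+1)}+\frac{3N}{64(d+1)(d+3)}\right\}. \tag{4.1}
$$
Table 1 compares this bound with (2.4). The entries are evaluations of the two formulas and involve no simulation. They agree closely even in low dimensions, and are consistent with the rapid decline reported by Ghosh and Henderson (2003).

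**Table 1.** Attainable fraction for uniform margins.

| $d$ | 3 | 5 | 10 | 15 | 20 |
|---|---|---|---|---|---|
| Lower bound (4.1) | 0.962 | 0.784 | 0.212 | 0.0182 | 0.00049 |
| Leading term of (2.4) | 0.956 | 0.785 | 0.214 | 0.0183 | 0.00050 |

Turning to the repair, solving (3.1) gives $b\approx0.0498$ and $e(3/\pi)\approx0.013$. Although an exact match is very unlikely, the best attainable matrix has a relative error of only about 1.3%. Using the target itself as the latent matrix gives about 4.5%.

## 5. Application to Binary and Lognormal Responses

Consider binary responses with common prevalence $\omega$, and let $t=\Phi^{-1}(1-\omega)$ and $v=\omega(1-\omega)$. Then
$$
h(z)=\frac{\exp\{-t^2/(1+z)\}}{2\pi v\sqrt{1-z^2}}.
$$
The derivative of $\log\{(1-\rho)h(\rho)\}$ has the sign of $t^2(1-\rho)-(1+\rho)$. The maximizer is therefore $\rho^*=(t^2-1)_+/(t^2+1)$, and
$$
\theta=\frac{e^{-t^2}}{2\pi v}\quad(|t|\le1),\qquad
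\theta=\frac{e^{-(t^2+1)/2}}{2\pi v|t|}\quad(|t|>1).
$$
A phase transition occurs at prevalence $\Phi(-1)\approx0.159$. For rarer outcomes $\theta>a$, as Table 2 illustrates. As $\omega\to0$, we have $a\to0$ but $\theta\to(2\pi e)^{-1/2}\approx0.242$.

**Table 2.** Constants for binary margins.

| Prevalence | 0.50 | 0.20 | 0.05 | 0.01 |
|---|---|---|---|---|
| $a$ | 0.637 | 0.490 | 0.224 | 0.072 |
| $\rho^*$ | 0 | 0 | 0.460 | 0.688 |
| $\theta$ | 0.637 | 0.490 | 0.319 | 0.280 |

At $\omega=1/2$, the map $\Lambda(z)=(2/\pi)\arcsin z$ also gives Kendall's tau for elliptical copulas (Lindskog et al., 2003). Their Kendall's tau matrices thus occupy a fraction $(2/\pi)^{N+o(N)}$ of $\mathcal E_d$. The optimal repair error is $e(2/\pi)\approx0.20$, far larger than for uniform margins.

For lognormal margins with log-scale variance $\sigma^2$, we have $\Lambda(z)=(e^{\sigma^2z}-1)/(e^{\sigma^2}-1)$. If $\sigma\le1$, then $\theta=a=\sigma^2/(e^{\sigma^2}-1)$. If $\sigma>1$, then $\rho^*=1-\sigma^{-2}$ and $\theta=e^{\sigma^2-1}/(e^{\sigma^2}-1)$.

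## 6. Conclusion

We have determined how rarely the Gaussian copula matches a high-dimensional correlation matrix exactly, and how closely it can match one approximately. The first is governed by the maximum in (2.2), and the second by the first Hermite coefficient of the margin.

The results have two limitations. For unequal margins with some $\theta_i>a_i$, Theorem 1 gives only an upper bound. Also, we measure volume relative to all correlation matrices, as in the simulation studies cited above, and not relative to those attainable by an arbitrary copula. For uniform margins these two reference sets coincide when $d\le9$ (Devroye and Letac, 2015) and differ when $d\ge12$ (Wang et al., 2019). We make no claim about their relative volumes.

## Appendix

**Condition 1.** There are constants $\delta>0$ and $m<\infty$ such that $E|g_i(\xi)|^{2+\delta}\le m$ for all $i$ and $d$.

**Condition 2.** Either (a) all margins equal a fixed distribution, or (b) all margins belong to a fixed finite collection of distributions, each satisfying $\theta_i=a_i$.

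**Condition 3.** All margins equal a fixed symmetric distribution. There is $\kappa>0$ with $\kappa_2+\kappa<1/2$ such that $\psi(z)\le\kappa_2z^2+\kappa z^4$ for $|z|<1$.

## Supplementary Material

### S1. Preliminary Lemmas

Put $n=d+1$, and let $v_1,\dots,v_d$ be independent and uniform on the unit sphere of $\mathbb R^n$. Their Gram matrix has density proportional to $(\det R)^{(n-d-1)/2}=1$ on $\mathcal E_d$ (Muirhead, 1982, Section 5.1). We therefore take $R_{ij}=\langle v_i,v_j\rangle$.

By rotation invariance, the entries $R_{ij}$, $i<j$, are symmetric and pairwise independent, with $R_{12}^2\sim\mathrm{Beta}(1/2,d/2)$. In particular,
$$
ER_{12}^{2k}=\frac{(2k-1)!!}{n(n+2)\cdots(n+2k-2)}\le\frac{E\xi^{2k}}{n^k},
\qquad E\frac{R_{12}^2}{1-R_{12}^2}=\frac1{d-2}. \tag{S1}
$$

**Lemma S1.**

*(a) There is a constant $C_{ij}$, depending only on $F_i$ and $F_j$, such that $\log h_{ij}(z)\ge-C_{ij}/(1-|z|)$ for $|z|<1$.*

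*(b) If $x,x'\in[0,1)$ and $z^2\le xx'$, then $h_{ij}(z)^2\le h_i(x)h_j(x')$.*

*(c) Under Condition 1, the supremum in (2.2) is attained. There are positive constants $\eta<1$, $\theta_0$ and $C_1$, depending only on $\delta$ and $m$, such that $\theta_i\ge\theta_0$ and*
$$
\log h_i(x)\le\log\theta_i+C_1\beta-(1-\beta)\log(1-x) \tag{S2}
$$
*for all $0\le x<1$ and $0<\beta\le\eta$.*

*Proof.* (a) Let $\Phi_z$ and $\varphi_z$ be the standard bivariate normal distribution function and density. Hoeffding's covariance identity and Plackett's identity $\partial\Phi_z/\partial z=\varphi_z$ give
$$
\Lambda_{ij}(z)=\int_0^z\iint\varphi_w(s,t)\,dg_i(s)\,dg_j(t)\,dw.
$$
Choose $r$ such that both Stieltjes measures give positive mass to $[-r,r]$. On $[-r,r]^2$ we have $\varphi_w(s,t)\ge(2\pi)^{-1}\exp\{-r^2/(1-|w|)\}$. This proves the bound for almost every $z$, and continuity gives it for every $z$.

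(b) By (2.1), $|h_{ij}(z)|\le\sum_k k|c_{ik}c_{jk}|(xx')^{(k-1)/2}$. Now apply the Cauchy–Schwarz inequality.

(c) Write $g=g_i$, and let $(X,Y)$ be standard bivariate normal with correlation $x$. The function $\Lambda_{ii}$ is convex on $[0,1]$, so
$$
(1-x)h_i(x)\le1-\Lambda_{ii}(x)=\tfrac12E\{g(X)-g(Y)\}^2.
$$
For every $t$,
$$
P(X\le t<Y)=\int_x^1\varphi_w(t,t)\,dw\le\frac{\sqrt{1-x}}{\pi}.
$$
Let $g_M$ be $g$ truncated to $[-M,M]$. Integrating the last bound against $dg_M$, whose mass is at most $2M$, gives $E|g_M(X)-g_M(Y)|\le4M\sqrt{1-x}/\pi$. Hence $E\{g_M(X)-g_M(Y)\}^2\le3M^2\sqrt{1-x}$. Also $E\{g(\xi)-g_M(\xi)\}^2\le mM^{-\delta}$.

Taking $M=(1-x)^{-1/(4+2\delta)}$, we obtain
$$
(1-x)h_i(x)\le1-\Lambda_{ii}(x)\le C_0(1-x)^\eta, \tag{S3}
$$
where $\eta=\delta/(4+2\delta)$ and $C_0=(9+6m)/2$. The left side tends to zero as $x\to1$, so its supremum is attained.

Define $x_0\in(0,1)$ by $C_0(1-x_0)^\eta=1/2$. By convexity, $h_i(x_0)\ge\Lambda_{ii}(x_0)\ge1/2$, and therefore $\theta_i\ge\theta_0:=(1-x_0)/2$.

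Finally, put $y=-\log(1-x)$. We have both $\log h_i(x)\le\log\theta_i+y$ and $\log h_i(x)\le\log C_0+(1-\eta)y$. Averaging these with weights $1-\beta/\eta$ and $\beta/\eta$ gives (S2) with $C_1=\eta^{-1}\log(C_0/\theta_0)$. ∎

The next lemma is deterministic. Suppose $v_1,\dots,v_d$ are linearly independent unit vectors with Gram matrix $R$. For $i\notin S\subset\{1,\dots,d\}$, let $s_i(S)$ be the distance from $v_i$ to the span of $\{v_j:j\in S\}$, and put $L_i(S)=-\log s_i(S)^2$. Let $\ell_k$ be the average of $L_i(S)$ over all pairs $(S,i)$ with $|S|=k$ and $i\notin S$.

**Lemma S2.** *Under Condition 1, for $1\le K\le d-1$ and $0<\beta\le\eta$,*
$$
\frac1N\sum_{i<j}\log h_{ij}(R_{ij})\le\frac1d\sum_{i=1}^d\log\theta_i+C_1\beta+\frac1{2\beta K}+\Big(1-\frac\beta2\Big)\ell_K.
$$

*Proof.* Fix $S$ and distinct $i,j\notin S$. Write $v_i=u_i+s_iw_i$, where $u_i$ is the projection onto the span, $s_i=s_i(S)$, and $w_i$ is a unit vector. Do the same for $v_j$, and let $\varepsilon=\langle w_i,w_j\rangle$ be the partial correlation. Set
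$$
x_i=|u_i|^2+s_i^2|\varepsilon|=1-s_i^2(1-|\varepsilon|)\in[0,1),
$$
and define $x_j$ likewise. By the Cauchy–Schwarz inequality,
$$
|R_{ij}|\le|u_i||u_j|+s_is_j|\varepsilon|\le\sqrt{x_ix_j}.
$$
Lemma S1(b) then gives
$$
\log h_{ij}(R_{ij})\le\tfrac12\{\log h_i(x_i)+\log h_j(x_j)\}. \tag{S4}
$$

Since $s_i(S\cup\{j\})^2=s_i^2(1-\varepsilon^2)$, we have
$$
D:=-\log(1-\varepsilon^2)=L_i(S\cup\{j\})-L_i(S)\ge\varepsilon^2.
$$
Consequently,
$$
-\log(1-x_i)=L_i(S)+D+\log(1+|\varepsilon|)\le L_i(S\cup\{j\})+\sqrt D.
$$
The same bound holds with $i$ and $j$ interchanged.

Insert these bounds and (S2) into (S4), and average over all triples $(S,i,j)$ with $|S|=k<K$. The pair $(i,j)$ is then uniform, and the average of $D$ is $\ell_{k+1}-\ell_k\ge0$. By Jensen's inequality,
$$
\frac1N\sum_{i<j}\log h_{ij}(R_{ij})\le\frac1d\sum_i\log\theta_i+C_1\beta+(1-\beta)\Big(\ell_{k+1}+\sqrt{\ell_{k+1}-\ell_k}\Big).
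$$
As $\ell_0=0$, some $k<K$ satisfies $\ell_{k+1}-\ell_k\le\ell_K/K$. For this $k$, use $\ell_{k+1}\le\ell_K$ and $\sqrt{\ell_K/K}\le\beta\ell_K/2+1/(2\beta K)$. ∎

### S2. Proof of Theorem 1

*Upper bound.* Since $p_d\le1$ and $\theta_i\ge\theta_0$, bounded values of $d$ can be absorbed into $C$. For large $d$, let $K$ be the smallest even integer at least $d^{2/3}$, and put $\beta=8K/d$. Then $\beta\le\eta$ and $4K<d$.

The quantity $\ell_K$ is the average, over sets $S$ of size $K$, of $(d-K)^{-1}\sum_{i\notin S}L_i(S)$. Given the vectors indexed by $S$, the variables $s_i(S)^2$ for $i\notin S$ are independent $\mathrm{Beta}(A,K/2)$ variables, where $A=(d+1-K)/2$. Let $s^2$ have this distribution. Convexity of the exponential and exchangeability give
$$
E\exp\{N(1-\beta/2)\ell_K\}\le\big(Es^{-2\lambda}\big)^{d-K},
$$
where
$$
\lambda=\frac{N(1-\beta/2)}{d-K}=\frac{(d-4K)(d-1)}{2(d-K)}\le\frac{d-3K}{2}.
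$$
Thus $A-\lambda\ge K$. Since $K$ is even,
$$
Es^{-2\lambda}=\prod_{j=0}^{K/2-1}\frac{A+j}{A-\lambda+j}\le d^{K/2}.
$$
Proposition 1 and Lemma S2 now yield
$$
\log p_d\le\frac{d-1}{2}\sum_i\log\theta_i+4C_1Kd+\frac{d^3}{32K^2}+\frac{Kd}{2}\log d.
$$
The last three terms are $O(d^{5/3}\log d)$.

*Lower bound.* Fix $\rho\in[0,1)$. The map $Z\mapsto\rho\mathbf 1\mathbf 1^\top+(1-\rho)Z$ sends $\mathcal E_d$ injectively into itself, with Jacobian $(1-\rho)^N$. Restrict the integral in Proposition 1 to the image of this map, and put $q_{ij}(z)=\log h_{ij}\{\rho+(1-\rho)z\}$. Jensen's inequality gives
$$
\log p_d\ge N\log(1-\rho)+\sum_{i<j}Eq_{ij}(R_{12}).
$$

For some constant $C_2$ and all $|z|<1$,
$$
q_{ij}(z)\ge q_{ij}(0)+q_{ij}'(0)z-C_2\frac{z^2}{1-z^2}.
$$
For $|z|\le1/2$ this is Taylor's theorem. For $|z|>1/2$ it follows from Lemma S1(a) and the inequality $1-|\rho+(1-\rho)z|\ge(1-\rho)(1-|z|)$. A single constant suffices because Condition 2 allows only finitely many margins. By (S1),
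$$
\log p_d\ge\sum_{i<j}\log\{(1-\rho)h_{ij}(\rho)\}-\frac{C_2N}{d-2}.
$$
Under Condition 2(a), take $\rho$ to be a maximizer in (2.2). Under Condition 2(b), take $\rho=0$, for which $h_{ij}(0)=\sqrt{a_ia_j}=\sqrt{\theta_i\theta_j}$. ∎

### S3. Proof of Theorem 2

For $1\le r\le d$, define
$$
M_r=\sum_{i<j\le r}\Big(R_{ij}^2-\frac1n\Big),\qquad Q=\sum_{i<j\le d}R_{ij}^4.
$$

**Lemma S3.** *For each $0<t<1/2$, both $Ee^{tM_d}$ and $Ee^{tQ}$ are bounded as $d\to\infty$.*

*Proof.* Fix $t_0\in(t,1/2)$ and put $C_*=(1-2t_0)^{-1}$. For $r<d$, let $G_r=\sum_{j\le r}v_jv_j^\top-(r/n)I$. Then
$$
M_{r+1}-M_r=v_{r+1}^\top G_rv_{r+1},\qquad \operatorname{tr}G_r=0,\qquad \|G_r\|_{\rm op}\le n,
$$
and
$$
\operatorname{tr}G_r^2=2M_r+r-r/n\le2M_r+n.
$$

Write $v_{r+1}=X/|X|$, with $X$ standard normal in $\mathbb R^n$. Since $|X|$ is independent of $v_{r+1}$ and $E|X|^2=n$, Jensen's inequality gives, for $0\le u\le t_0$,
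$$
E\big(e^{u(M_{r+1}-M_r)}\mid v_1,\dots,v_r\big)
\le\det\Big(I-\frac{2u}{n}G_r\Big)^{-1/2}
\le\exp\Big(\frac{C_*\operatorname{tr}G_r^2}{4n^2}\Big).
$$
The last step uses $-\log(1-x)-x\le x^2/\{2(1-|x|)\}$ and $u^2\le1/4$. Hence
$$
Ee^{uM_{r+1}}\le e^{C_*/(4n)}\,E\exp\Big\{\Big(u+\frac{C_*}{2n^2}\Big)M_r\Big\}.
$$
Once $t+C_*/(2n)\le t_0$, we can iterate this from $M_d$ down to $M_1=0$. This gives $Ee^{tM_d}\le e^{C_*/4}$.

For $Q$, partition the pairs $\{i,j\}$ into $d$ classes according to $i+j$ modulo $d$. Each class is a matching, so its entries are independent. Hölder's inequality gives $Ee^{tQ}\le(Ee^{tdR_{12}^4})^{N/d}$. By $e^x\le1+xe^x$ and (S1),
$$
Ee^{tdR_{12}^4}\le1+td\,E\big(R_{12}^4e^{tnR_{12}^2}\big)\le1+\frac{td}{n^2}E\big(\xi^4e^{t\xi^2}\big)=1+O(d^{-1}).
$$
Since $N/d<d/2$, the claim follows. ∎

We now prove the theorem. Let $Y_d=\sum_{i<j}\psi(R_{ij})-\kappa_2N/n$. By Proposition 1,
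$$
p_d=a^Ne^{\kappa_2N/n}Ee^{Y_d},\qquad \frac Nn=\frac d2-1+\frac1{d+1}.
$$

Symmetry of the margin makes $h$ an even power series with nonnegative coefficients. Thus $\psi\ge0$ and $\kappa_2\ge0$. By Condition 3, $\psi$ is also bounded, so $|\psi(z)-\kappa_2z^2-\kappa_4z^4|\le Cz^6$ on $(-1,1)$.

Schott (2005) proved the following central limit theorem. For the sample correlation matrix of $d$ independent normal variables with $n$ degrees of freedom, if $d/n\to\gamma\in(0,\infty)$, then $M_d$ converges in distribution to $N(0,\gamma^2)$. This applies here with $\gamma=1$.

Pairwise independence and (S1) show that $Q\to3/2$ and $\sum_{i<j}R_{ij}^6\to0$ in probability. Therefore $Y_d$ converges in distribution to $N(3\kappa_4/2,\kappa_2^2)$.

Choose $q>1$ such that $t=q(\kappa_2+\kappa)<1/2$. Condition 3 gives $Y_d\le\kappa_2M_d+\kappa Q$, and hence $e^{qY_d}\le e^{tM_d}+e^{tQ}$. By Lemma S3, the variables $e^{Y_d}$ are uniformly integrable. It follows that $Ee^{Y_d}\to\exp(3\kappa_4/2+\kappa_2^2/2)$, which proves the first assertion.

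For uniform margins, $\psi(z)=-\tfrac12\log(1-z^2/4)$ has nonnegative Taylor coefficients, with $\kappa_2=1/8$ and $\kappa_4=1/64$. Condition 3 holds with $\kappa=\psi(1)-1/8<0.02$. Substitution gives (2.4). ∎

### S4. Proof of Theorem 3

**Lemma S4.** *With probability tending to one, $\|R\|_{\rm op}\le5$. For every continuous function $f$ on $[0,\infty)$,*
$$
\max_{i,j}\Big|f(R)_{ij}-1_{\{i=j\}}\int f\,d\mu\Big|\to0\quad\text{in probability}.
$$

*Proof.* Let $X$ be a $d\times n$ standard normal matrix, $W=XX^\top/n$ and $D=\operatorname{diag}(W)$. We may take $R=D^{-1/2}WD^{-1/2}$.

The empirical spectral distribution of $W$ converges to $\mu$ (Marchenko and Pastur, 1967), and $\|W\|_{\rm op}\to4$ (Geman, 1980). Chi-square tail bounds give $\|D-I\|_{\rm op}\to0$. Hence $\|R-W\|_{\rm op}\to0$, and polynomial approximation on $[0,5]$ gives $\|f(R)-f(W)\|_{\rm op}\to0$. All these limits hold in probability.

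The law of $W$ is orthogonally invariant. Given its eigenvalues, $x^\top f(W)x$, for a fixed unit vector $x$, is distributed as a quadratic form in a uniform point of the sphere. This form has mean $d^{-1}\operatorname{tr}f(W)$ and Lipschitz constant at most $2\|f(W)\|_{\rm op}$.

On the event $\|W\|_{\rm op}\le5$, Lévy's concentration inequality bounds the probability of a deviation exceeding $u$ by $Ce^{-cdu^2}$. A union bound over the coordinate vectors and their normalized pairwise sums completes the proof. ∎

We now prove the theorem. Lemma S4 gives $\|R-I\|_F^2=d\{1+o_P(1)\}$. By (2.1), every $Z\in\mathcal E_d$ satisfies
$$
\Lambda(Z)=aZ+(1-a)I+\Delta(Z),\qquad \Delta(Z)_{ii}=0,\qquad |\Delta(Z)_{ij}|\le Z_{ij}^2. \tag{S5}
$$
Put $s=b-1+a$. By (3.1), $s=\int(b-x)_+\,d\mu$. Define
$$
Y=(bI-R)_+,\qquad H=Y-sI.
$$
Lemma S4 shows that
$$
\|H\|_F^2=d\{e(a)^2+o_P(1)\},\qquad \operatorname{tr}(Y^2)-s\operatorname{tr}Y=d\{e(a)^2+o_P(1)\}. \tag{S6}
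$$

*Upper bound.* By Lemma S4, the diagonal entries of $B$ converge uniformly to $a$, and its off-diagonal entries converge uniformly to zero. As $\|B\|_{\rm op}=O_P(1)$, it follows that
$$
\|a\hat Z-B\|_{\rm op}=o_P(1),\qquad \max_{i\ne j}|\hat Z_{ij}|=o_P(1),\qquad \|\hat Z\|_F=O_P(\sqrt d).
$$
In particular, $\|\Delta(\hat Z)\|_F=o_P(\sqrt d)$. Since $B+(1-a)I-R=H$, equation (S5) gives
$$
\|\Lambda(\hat Z)-R-H\|_F=o_P(\sqrt d).
$$
By (S6), the relative error of $\hat Z$ converges to $e(a)$.

The same argument with $Z=R$ gives $\|\Lambda(R)-R+(1-a)(R-I)\|_F=o_P(\sqrt d)$. This proves the last assertion of the theorem.

*Lower bound.* We may assume $e(a)>0$. Let $C=\Lambda(Z)$ be a point of the compact set $\mathcal N_d$ nearest to $R$. Since $I\in\mathcal N_d$, we have $\|C-I\|_F\le2\|R-I\|_F$.

The function $\Lambda$ is continuous and strictly increasing on $[-1,1]$, with $\Lambda(0)=0$ and $\Lambda'(0)>0$. Hence $|\Lambda(z)|\ge c|z|$ for some $c>0$, and so $\sum_{i\ne j}Z_{ij}^2=O_P(d)$. Lemma S4 and (S5) now give
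$$
|\operatorname{tr}\{Y\Delta(Z)\}|\le\max_{i\ne j}|Y_{ij}|\sum_{i\ne j}Z_{ij}^2=o_P(d).
$$

We also have $\operatorname{tr}(C-R)=0$, $\operatorname{tr}(YZ)\ge0$ and $Y(bI-R)=Y^2$. Therefore,
$$
\begin{aligned}
\|H\|_F\|C-R\|_F&\ge\operatorname{tr}\{H(C-R)\}=\operatorname{tr}\{Y(C-R)\}\\
&\ge\operatorname{tr}[Y\{(1-a)I-R\}]-o_P(d)\\
&=\operatorname{tr}(Y^2)-s\operatorname{tr}Y-o_P(d).
\end{aligned}
$$
By (S6), $\|C-R\|_F\ge\sqrt d\,\{e(a)-o_P(1)\}$, which matches the upper bound. ∎
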